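# Blind Spots and Faithful Signatures of Chaos in Lossy Quantum Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wold *et al.* distinguished integrable from chaotic dissipative circuits on a superconducting processor by the complex spacing ratios (CSRs) of the measured quantum map. Their integrable circuit conserves particle number and loses particles to an ancilla. I prove that, in this geometry, absence of level repulsion does not identify integrability. The CSR distribution of the steady-state sector becomes flat, exponentially fast in the number of qubits $n$, for Haar-random number-conserving circuits. The same holds for every number-conserving circuit after an exponentially small random perturbation. I also prove the flat limit for free fermions, previously inferred from numerics, and show that one ancilla suffices. The distinction is recovered in the block of the map that propagates coherences with the vacuum, where free fermions give the flat law and Haar-random circuits give the Ginibre "donut". This block stays exactly free under relaxation and dephasing of any strength. It also yields a test for interactions that needs $O(n^2)$ shots and no process tomography.

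---

The spectral approach to dissipative quantum chaos associates regular dynamics with uncorrelated complex eigenvalues and chaotic dynamics with Ginibre statistics [1]. Complex spacing ratios [2] make this criterion practical because they need no unfolding (see [3] for a review). Wold *et al.* [4] measured them for four-qubit maps. They found no repulsion for a free-fermion circuit, a donut for a chaotic circuit, and a noise-driven crossover between the two.

The criterion has since been questioned from both sides. Naves *et al.* [5] exhibit level repulsion without dynamical chaos. Closest to this work, Wang *et al.* [6] study spin chains with pure loss, whose spectra are built from those of the no-jump Hamiltonian [7]. They observe Poisson statistics even when that Hamiltonian has correlated levels. I know of no proof of this observation. On the unit circle, Poisson statistics have been proved for tensor products of independent random unitaries [8]. For Hermitian free fermions there is a heuristic argument [9], and for the related number-partitioning problem there is a proof [10].

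Here I determine the large-$n$ outcome of the test of Ref. [4] for number-conserving circuits. The outcome is generically the same whether or not the circuit is integrable. I then give a test that provably separates the two cases. All results are analytic, and the proofs are in the Supplementary Information (SI).

## Lossy maps and their spacing ratios

Call a qubit in state $|1\rangle$ a particle. Let $|\emptyset\rangle$ be the vacuum, $d=2^n$, and $N_q=\binom nq$. A *lossy map* is a quantum channel
$$\Lambda(\rho)=K\rho K^\dagger+\sum_i M_i\rho M_i^\dagger ,$$
where the no-jump operator $K=\bigoplus_qK_q$ conserves the particle number $q$, with $K_0=1$, and each $M_i$ lowers $q$ by a definite positive amount. A number-conserving unitary $U$ acting on the system and $n_a$ empty ancillas gives such a map, with $K=\langle0_{\rm anc}|U|0_{\rm anc}\rangle$. The integrable circuit of Ref. [4] is of this kind, with $n_a=1$.

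The steady-state sector consists of operators with equal particle number in ket and bra. On it, $\Lambda$ is block triangular with diagonal blocks $K_q\otimes K_q^*$ [6,7]. Its eigenvalues are therefore
$$X_{ab}=\mu_a\bar\mu_b,\tag{1}$$
where $\mu_a,\mu_b$ are eigenvalues of the same $K_q$. As in Ref. [4], the real eigenvalues $X_{aa}$ are discarded.

For a finite spectrum, let $P_n(f)$ be the average of $f(z)$ over its eigenvalues $\lambda$, where
$$z=\frac{\lambda^{\rm NN}-\lambda}{\lambda^{\rm NNN}-\lambda}$$
and NN and NNN denote the nearest and next-nearest neighbors. Let $P_{\rm flat}$ be the uniform law on the unit disk. A *Haar circuit* is a $U$ that is independently Haar distributed in each particle-number sector, the standard model of maximal chaos with a conserved charge.

**Theorem 1 (flat statistics without integrability).** *Suppose that one of the following holds.*

*(a) $K$ comes from a Haar circuit with a fixed number $n_a\ge1$ of ancillas.*

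*(b) $K_q=(1-3\varepsilon)K_q^\circ+\varepsilon G_q$ for $q\geq1$. Here the $K_q^\circ$ are arbitrary contractions, the $G_q$ have independent centered complex Gaussian entries of variance $1/d$, and $2^{-n/50}\le\varepsilon\le1/3$.*

*Then, for the spectrum (1) and every real measurable $f$ with $|f|\le1$,*
$$\mathbb E\,|P_n(f)-P_{\rm flat}(f)|^2\le C\,2^{-n/20}.$$
*The constant depends only on $n_a$ in (a) and is absolute in (b). The same bound holds for the single block $q=\lfloor n/2\rfloor$.*

In (b), $K^\circ$ may come from a circuit of any depth, geometry and interaction strength. With overwhelming probability, $K$ is a contraction within $6\varepsilon$ of $K^\circ$, and it is again the no-jump operator of a lossy map. The last sentence of the theorem shows that flatness is not an effect of superposing different $q$.

The reason is a separation of scales. The products (1) are spaced by about $1/d$, whereas each $\mu_a$ fluctuates on a scale of about $d^{-1/2}$ even when all the others are fixed. Resampling one eigenvalue therefore spreads the nearest neighbor uniformly over its disk.

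Free fermions need a different argument, because their exponentially many levels depend on only $n$ numbers. In that case
$$K=\Gamma(A):=\bigoplus_q\wedge^qA$$
for an $n\times n$ one-particle contraction $A$.

**Theorem 2 (free fermions).** *Let $K=\Gamma(A)$, and suppose that one of the following holds.*

*(a) $A$ is the $n\times n$ corner of a Haar unitary of size $n+n_a$, with $1\le n_a\le e^{o(n)}$.*

*(b) $A=(1-3\varepsilon)A^\circ+\varepsilon G$. Here $A^\circ$ is an arbitrary contraction, $G$ has independent centered complex Gaussian entries of variance $1/n$, and $e^{-o(n)}\le\varepsilon\le1/3$.*

*Then $P_n(f)\to P_{\rm flat}(f)$ in probability for every continuous $f$. This holds both for the spectrum (1) and for the spectrum of $K_{\lfloor n/2\rfloor}$.*

Reference [4] inferred the flat limit by increasing both $n$ and $n_a$ up to five. Theorem 2 shows that $n\to\infty$ alone is enough. Case (b) covers their circuit at any depth, and their numerical ensemble, up to a perturbation that keeps the map free. Some genericity is necessary, as $A=\mathbb 1$ shows.

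## A block of the map that detects chaos

The operators $M_i$ annihilate the vacuum, so
$$\Lambda(|\psi\rangle\langle\emptyset|)=K|\psi\rangle\langle\emptyset| .\tag{2}$$
Each $K_q$ is thus an invariant block of $\Lambda$ itself and is accessible without postselection. It has at most $4^n$ entries, compared with $16^n$ for the full map.

Let $P_{\rm Gin}$ be the law of $z$ at a typical point of the infinite Ginibre process. This is the donut of Refs. [2,4]. It gives the disk $|z|<r$ a mass $O(r^4\log^2r)$, whereas $P_{\rm flat}$ gives $r^2$.

**Theorem 3 (chaotic circuits).** *For a Haar circuit with fixed $n_a\ge 1$, the spectrum of $K_{\lfloor n/2\rfloor}$ satisfies $P_n(f)\to P_{\rm Gin}(f)$ in probability for every continuous $f$.*

Theorem 3 is a short consequence of the known kernel of truncated unitary matrices [11,12]. With Theorems 1 and 2, it completes the following table.

| Circuit | Steady-state sector, as in [4] | Vacuum-coherence block |
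|---|---|---|
| Free fermions | flat | flat |
| Haar circuit | flat | Ginibre |

## Immunity to relaxation and dephasing

Noise erased the integrable signature of Ref. [4] as the depth grew. The two standard kinds of qubit noise cannot erase the free structure of the block (2).

**Proposition 4.** *Consider a chain with empty ancillas and number-conserving nearest-neighbor matchgates, such as $Z$ rotations and $\sqrt{\rm iSWAP}$. Insert amplitude damping and dephasing between the gates, with arbitrary site- and time-dependent strengths. At every size and depth, Eq. (2) holds with $K=\Gamma(A)$ for some contraction $A$.*

Theorem 2(b) therefore applies to the vacuum-coherence block of these noisy circuits as well.

The identity $K_2=\wedge^2K_1$, a form of Wick's theorem, also gives a test at finite size. Write $|1\rangle$, $|2\rangle$ and $|12\rangle$ for the states with particles on the indicated sites, and set
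$$w=\big\|K_2|12\rangle-K_1|1\rangle\wedge K_1|2\rangle\big\| .$$

**Corollary 5.** *Every circuit of Proposition 4 has $w=0$. For Haar circuits with fixed $n_a$, $w\to\sqrt2$ in probability. With ideal product-state preparation and single-qubit measurements, $O(n^2/\epsilon^2)$ shots determine $w$ to accuracy $\epsilon\le1$ with probability $0.99$.*

## Discussion

The two circuits compared in Ref. [4] differ in two respects: one is free and conserves particle number, and the other has neither property. Theorem 1 shows that, generically, the conservation law and the empty ancilla already force flat statistics at large $n$. A crossover to the donut then signals a departure from the class of lossy maps. Integrability has to be tested separately, and the vacuum-coherence block provides such a test.

These results have limits. Theorems 1–3 are asymptotic. They do not dispute the four-qubit data or describe the finite-size peak at the origin. The quantity $w$ detects interactions, so it does not separate chaos from Bethe-ansatz integrability. Proposition 4 excludes heating and errors inside compiled gates, so it calls for native number-conserving gates without Pauli twirling. Under those conditions, a nonzero $w$ identifies a process beyond free evolution, relaxation and dephasing.

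---

# Supplementary Information

Throughout, $D(y,r)$ is the disk with center $y$ and radius $r$, and $C,c>0$ are constants. Ties between neighbors are broken by a fixed ordering of labels.

## SI. Common tools

### 1. Stability of spacing ratios

Among distinct points in the plane, a point $y$ is the NN or NNN of at most 14 others. To see this, divide the plane into seven equal cones at $y$. If a cone contained three such points, the one farthest from $y$ would be strictly closer to the other two than to $y$.

Consequently, deleting $j$ points changes or removes at most $15j$ ratios.

### 2. Eigenvalue densities

I use two standard formulas [11,13], with the eigenvalues in uniformly random order.

**Truncations.** The eigenvalues of the $N\times N$ corner of a Haar unitary of size $N+m$ have density proportional to
$$\prod_{a<b}|\mu_a-\mu_b|^2\prod_a(1-|\mu_a|^2)^{m-1}\tag{S1}$$
on the unit disk. The set $\{|\mu_a|^2\}$ is distributed as independent ${\rm Beta}(j,m)$ variables, $j=1,\dots,N$. A ${\rm Beta}(j,m)$ variable is the $j$th smallest of $j+m-1$ uniform variables.

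**Gaussian perturbations.** Take a fixed matrix plus independent complex Gaussian entries of variance $t$. Condition on its Schur vectors and on the strictly triangular part of its Schur form. By the Schur Jacobian, the eigenvalues then have density proportional to
$$\prod_{a<b}|\mu_a-\mu_b|^2\prod_ae^{-|\mu_a-c_a|^2/t},\tag{S2}$$
where the $c_a$ are fixed by the conditioning.

### 3. One eigenvalue given the others

Let $\mathcal F_a$ be generated by all eigenvalues except $\mu_a$, together with the Schur data in case (S2). In both ensembles, the conditional density of $\mu_a$ is
$$p_a(z)\propto e^{-V_a(z)}\prod_{b\ne a}|z-\mu_b|^2,$$
with the product taken over the block of $a$. Say that *condition $(r_0,\ell)$* holds if the second derivatives of every $V_a$ are at most $C\ell^{-2}$ on $D(0,r_0+10\ell)$.

**Lemma S1.** *Assume condition $(r_0,\ell)$. For $|y|\le r_0+\ell$ and $z\in D(y,\ell)$,*
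$$p_a(z)+\ell|\nabla p_a(z)|\le C\ell^{-2}\,\mathbb P\big(\mu_a\in D(y,6\ell)\mid\mathcal F_a\big).\tag{S3}$$
*If $k$ other eigenvalues of the same block lie in $D(y,\ell)$, then also*
$$p_a(z)\le C\ell^{-2}4^{-k}.\tag{S4}$$

*Proof.* The affine Taylor part of $V_a$ at $y$ is the real part of a holomorphic function. Hence $p_a=|g|^2e^{-R}$ on $D(y,6\ell)$, where $g$ is holomorphic and vanishes at the other eigenvalues of the block, and $|R|+\ell|\nabla R|\le C$.

On the closure of $D(y,5\ell)$, the mean-value and Cauchy inequalities give
$$|g|^2+\ell^2|g'|^2\le C\ell^{-2}\int_{D(y,6\ell)}|g|^2 .$$
This proves (S3).

For (S4), divide $g$ by the Blaschke factors of $D(y,5\ell)$ at the $k$ zeros and apply the maximum principle. On $D(y,\ell)$, each factor has modulus at most $10/24<1/2$. ∎

## SII. Proof of Theorem 1

In this section, $\lesssim$ hides constants and powers of $n$. Set
$$\ell=d^{-0.52},\qquad s=d^{-0.095},\qquad\delta=d^{-0.97},\qquad\eta=\delta/s=d^{-0.875}.$$

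### 1. Reduction to the central blocks

By Hoeffding's inequality, the blocks with $|q-n/2|>n/4$ contribute at most $4d^2e^{-n/4}$ of the $\binom{2n}n-d$ products. By Sec. SI.1, deleting them changes $P_n(f)$ by $\lesssim d^{-1/3}$. I delete them.

A *pair* is an ordered $u=(a,b)$ with $a\neq b$ in the same remaining block. The number $M$ of pairs satisfies $M\gtrsim d^2$. This is also true if only $q=\lfloor n/2\rfloor$ is kept, so the proof covers that case too. The points $X_u$ are almost surely distinct.

In both models there is an $r_0\le1$ such that condition $(r_0,\ell)$ holds, and all $|\mu_a|\le r_0$ outside an event of probability $O(d^{-10})$.

- **Model (a).** Use (S1) with $N=N_q\ge2^{n/4}$ and $m=\binom{n+n_a}q-N_q\le2^{n_a}d$. Here $m/(N+m)\ge q/(n+1)\ge1/5$ for large $n$. Hoeffding's inequality for the order statistics shows that any $|\mu_a|^2$ exceeds $0.9$ with probability at most $de^{-c2^{n/4}}$. Take $r_0^2=0.9$. The second derivatives of $V_a$ are $O(m)$.

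- **Model (b).** Use (S2) with $t=\varepsilon^2/d\ge\ell^2$. All $\|G_q\|\le3$ except with probability $Ce^{-cd}$, so take $r_0=1$.

On the exceptional event, the sums below are at most of order $d^4$. That event therefore contributes negligibly, and I omit it from the notation.

### 2. Density bounds

The two bounds in this subsection are simple versions of the overcrowding and Wegner estimates for Coulomb gases [14].

Let $\mathcal N$ be the largest number of eigenvalues in any disk of radius $6\ell$. By (S4), a given disk of radius $\ell$ holds more than $k$ eigenvalues of one block with probability at most $Cd\,4^{-k}$. Take $k=10n$ and a union bound over a grid of $O(\ell^{-2})$ disks covering $D(0,r_0)$. Since $\mathcal N\le d$ always,
$$\mathbb E\,\mathcal N\lesssim1.\tag{S5}$$

Now let $B\subset D(0,r_0)$ have area at most $\beta$ and be determined by at most two specified eigenvalues. Apply (S3) with $y=z$ to every other eigenvalue, integrate over $B$, and sum. With (S5), this gives
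$$\mathbb E\,\#\{\text{other eigenvalues in }B\}\le C\ell^{-2}\beta\,\mathbb E\mathcal N\lesssim\beta/\ell^2.\tag{S6}$$

### 3. Most pairs are regular

Call $u=(a,b)$ *regular* if all of the following hold:

1. $|X_u|\ge2s$, and hence $|\mu_a|,|\mu_b|\ge2s$.
2. The NNN of $X_u$ is within distance $\delta$.
3. No other pair that shares an index with $u$ lies within $2\delta$ of $X_u$.
4. No other eigenvalue lies within $2\eta$ of $\mu_b$.

I bound the expected fraction of pairs that fail each condition.

- Failure of 1 requires an eigenvalue in $D(0,\sqrt{2s})$. Each index belongs to at most $2d$ pairs, so (S6) gives a fraction $\lesssim s/(d\ell^2)=d^{-0.055}$.

- For 2, tile the unit disk by squares of diameter $\delta$. A failing point lies in a square containing at most two points. The fraction is $\lesssim(d\delta)^{-2}=d^{-0.06}$.

- Assume 1. A violation of 4, or of 3 by a pair sharing exactly one index, puts a third eigenvalue in one of five disks. These disks have radius at most $2\eta$ and are determined by $\mu_a,\mu_b$. By (S6), the probability is $\lesssim\eta^2/\ell^2=d^{-0.71}$.

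- Assume 1. A violation of 3 by $(b,a)$ means $|{\rm Im}\,X_u|\le\delta$. Given $\mu_b$, this confines $\mu_a$ to a strip of width $\eta$. By (S6), the fraction is $\lesssim\eta/(d\ell^2)=d^{-0.835}$.

Call $u_0$ *good* if both it and its nearest neighbor are regular. By Sec. SI.1, the expected fraction of pairs that are not good is $\lesssim d^{-0.055}$.

### 4. Resampling the nearest neighbor

After shifting and rescaling $f$, assume $P_{\rm flat}(f)=0$ and $|f|\le1$. Put $F=P_n(f)$.

Fix pairs $u_0$ and $(a,b)$ with $a\notin u_0$, and write $X_0=X_{u_0}$. Among pairs other than $u_0$ that do not contain $a$, let $Y$ be the point nearest to $X_0$. Let $\mathcal C$ be the event that

- $|Y-X_0|\le\delta$, $\;|X_0|\ge2s$, $\;|\mu_b|\ge s$, and $|X_0/\bar\mu_b|\le r_0+\ell$;
- $|\mu_b-\mu_c|>2\eta$ for all $c\notin\{a,b\}$.

Both $Y$ and $\mathcal C$ are $\mathcal F_a$-measurable. Define
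$$\tilde z=\frac{\mu_a\bar\mu_b-X_0}{Y-X_0},\qquad\mathcal A=\mathcal C\cap\{|\tilde z|<1\},\qquad S=\frac1M\sum_{u_0,(a,b)}1_{\mathcal A}\,f(\tilde z).$$

*For each $u_0$, at most two pairs $(a,b)$ satisfy $\mathcal A$.* On $\mathcal A$, the pair $(a,b)$ is closer to $X_0$ than any competing pair that avoids $a$. So $a$ is one of the two indices of the true nearest neighbor. If $(a,b)$ and $(a,b')$ both satisfied $\mathcal A$, then $|\mu_a||\mu_b-\mu_{b'}|<2\delta$ with $|\mu_a|\ge2s-\delta\ge s$. This contradicts $\mathcal C$.

*For good $u_0$, exactly one pair satisfies $\mathcal A$, and $\tilde z$ is the ratio of $u_0$.* Let $u_1=(a,b)$ and $u_2$ be the NN and NNN of $u_0$. Both $X_0$ and $X_{u_2}$ lie within $2\delta$ of $X_{u_1}$. By condition 3, neither $u_0$ nor $u_2$ contains $a$ or $b$. Hence $Y=X_{u_2}$, and $\mathcal C$ holds by regularity. A tie $|\tilde z|=1$ has probability zero because $\mu_a$ has a conditional density. Any other pair satisfying $\mathcal A$ would have first index $a$ or $b$, and would be strictly closer to $X_0$ than $u_2$. This is impossible.

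These two facts give $\mathbb E|F-S|\lesssim d^{-0.055}$.

Let $F^{(a)}$ be the sum defining $F$, still divided by $M$, recomputed after deleting all pairs that contain $a$. It is $\mathcal F_a$-measurable and bounded by 1. By Sec. SI.1, $|F-F^{(a)}|\le Cd/M$. Therefore
$$\mathbb EF^2\lesssim d^{-0.055}+\frac1M\sum_{u_0,(a,b)}\Big|\mathbb E\big[F^{(a)}1_{\mathcal A}f(\tilde z)\big]\Big|.\tag{S7}$$

Condition on $\mathcal F_a$ and suppose $\mathcal C$ holds. Then $\mathcal A$ says that $\mu_a$ lies in a disk with center $y=X_0/\bar\mu_b$ and radius at most $\eta$. The map $\mu_a\mapsto\tilde z$ sends this disk affinely onto the unit disk, so $f(\tilde z)$ integrates to zero over it. We may thus replace $p_a$ by $p_a-p_a(y)$. By (S3), the term in (S7) is at most
$$C(\eta/\ell)^3\,\mathbb P\big(\mu_a\in D(y,6\ell)\big).$$

The center $y$ depends only on $u_0$ and $b$, so these probabilities sum over $a$ to at most $\mathbb E\mathcal N$. There are at most $d$ choices of $b$ and $M$ choices of $u_0$. The last term of (S7) is therefore $\lesssim d(\eta/\ell)^3=d^{-0.065}$. Hence $\mathbb EF^2\le Cd^{-1/20}$. ∎

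Finally, any contraction $K=\bigoplus_q K_q$ with $K_0=1$ extends to a lossy map, as used after Theorem 1. Take $M_i=|\emptyset\rangle\langle i|(1-K^\dagger K)^{1/2}$, with $|i\rangle$ running over the non-vacuum basis states.

## SIII. Proof of Theorem 2

### 1. Extracting independent noise

Let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of $A$. Condition $(r_0,\ell)$ holds with $\ell=e^{-o(n)}$, and all $|\alpha_j|\le r_0$ with probability $1-o(1)$.

- In case (a), put $L=n+n_a$, $r_0=1-L^{-3}$ and $\ell=L^{-5}$. The second derivatives of $V_j$ are $O(L^7)$. The order-statistic description bounds the exceptional probability by $2/L$.
- In case (b), take $r_0=1$ and $\ell=\varepsilon/\sqrt n$.

Multiply the joint density by a cutoff in each variable that equals 1 on $D(0,r_0)$, vanishes outside $D(0,r_0+\ell)$, and is $\ell^{-1}$-Lipschitz. This removes mass $o(1)$. By (S3), the gradient of the result in each variable has $L^1$ norm at most $C/\ell$. Multiplying one eigenvalue by $e^{\xi}$ therefore changes the cut-off density by at most $C|\xi|/\ell$ in $L^1$.

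Put $\tau=\ell/n^2$, and let $g_j,h_j$ be independent standard real Gaussians. Telescoping over $j$ shows that $(\alpha_j)$ and $(\alpha_je^{\tau(g_j+ih_j)})$ are $o(1)$ apart in total variation. By (S3), we also have $\min_j|\alpha_j|\ge\ell/n$ with probability $1-o(1)$.

After conditioning on $(\alpha_j)$, it suffices to treat one-particle eigenvalues
$$\exp[w_j+\tau(g_j+ih_j)],\qquad |w_j|\le n,\qquad e^{-o(n)}\le\tau\le n^{-2},$$
for an arbitrary sequence of deterministic $w_j$.

### 2. The many-body levels

I treat the two spectra together.

- For $K_{\lfloor n/2\rfloor}$, put $\kappa=1$. Levels are labeled by $\omega=a\in\{0,1\}^n$ of weight $\lfloor n/2\rfloor$. Put $x_j=y_j=a_j-\frac12$ and $v=\frac14$.
- For the spectrum (1), put $\kappa=2$. Levels are labeled by $\omega=(a,b)$ with $a\ne b$ of equal weight. Put $x_j=a_j+b_j-1$, $y_j=a_j-b_j$ and $v=\frac12$.

The label set $\Omega$ has size $M=2^{\kappa n}e^{-o(n)}$. Up to a common factor, which does not affect ratios, the levels are $e^{Z_\omega}$ with
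$$Z_\omega=Z_\omega^0+\tau\sum_j\big(x_j(\omega)g_j+i\,y_j(\omega)h_j\big).$$
Here $Z^0_\omega$ is deterministic, is defined modulo $2\pi i$, and satisfies $|{\rm Re}\,Z_\omega^0|\le2n^2$.

Choose the $Z^0_\omega$ in a horizontal strip of height $2\pi$. By averaging over the position of the strip, we can arrange that only $o(M)$ of them lie within $n^{-1/2}$ of its boundary. With probability $1-o(1)$, all $|Z_\omega-Z_\omega^0|\le2/n$. Since the exponential is conformal, it suffices to find the local limit of the planar configuration $(Z_\omega)$, on scales that tend to zero.

Put $\sigma^2=vn\tau^2$. Let $\varphi$ and $\tilde\varphi$ be centered planar Gaussian densities with coordinate variances $\sigma^2$ and $4\sigma^2$. Define
$$\rho(\zeta)=\sum_\omega\varphi(\zeta-Z^0_\omega),\qquad\tilde\rho(\zeta)=\sum_\omega\tilde\varphi(\zeta-Z^0_\omega).$$
For fixed $R>1$, let
$$\mathcal S=\{\zeta:\ \tilde\rho(\zeta)\le R\rho(\zeta),\ \ \rho(\zeta)\ge Mn^{-3}\}.$$
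Both $\rho$ and $\tilde\rho$ have mass $M$. All but $o(M)$ of the mass of $\rho$ lies in a rectangle of area $O(n^2)$. Hence
$$\Theta:=M^{-1}\int_{\mathcal S}\rho\ \ge\ 1-1/R-o(1).$$
On $\mathcal S$ we have $\rho^{-1/2}\le\delta$, where now $\delta=n^{3/2}M^{-1/2}=2^{-\kappa n/2}e^{o(n)}$.

Pick $\omega_1,\omega_2$ independently and uniformly from $\Omega$. Let $\mathcal G$ be the event that $Z_{\omega_1},Z_{\omega_2}\in\mathcal S$ and $|Z_{\omega_1}-Z_{\omega_2}|>\sqrt\delta$. For $t=1,2$, define the local configuration
$$\Xi_t=\big\{\rho(Z_{\omega_t})^{1/2}(Z_\nu-Z_{\omega_t}):\nu\ne\omega_t\big\}.$$

**Lemma S2.** *Fix $k\ge0$, bounded Borel sets $B_1,\dots,B_k$, and labels $t(i)\in\{1,2\}$. Let $T$ count the tuples of distinct $\nu_1,\dots,\nu_k$ such that $\nu_i$ gives a point of $\Xi_{t(i)}$ in $B_i$. Then*
$$\mathbb E[1_{\mathcal G}T]=\Theta^2\prod_i|B_i|+o(1).$$

The lemma implies the theorem. On $\mathcal G$ and for large $n$, the two clusters cannot share a level, so $T$ is a mixed factorial count. The case $k=0$ gives $\mathbb P(\mathcal G)=\Theta^2+o(1)$. By the method of moments, conditionally on $\mathcal G$, the pair $(\Xi_1,\Xi_2)$ converges to two independent Poisson processes of unit intensity.

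For a Poisson process, the ratio at the origin is almost surely a continuous function of the configuration. Its law is $P_{\rm flat}$, because the nearest point is uniform in the disk bounded by the second nearest. For continuous $f$ with $P_{\rm flat}(f)=0$, we get
$$\limsup_n\mathbb E\,P_n(f)^2=\limsup_n\mathbb E\,f(z_{\omega_1})f(z_{\omega_2})\le C/R.$$
Letting $R\to\infty$ proves Theorem 2.

### 3. Proof of Lemma S2

The split into typical, atypical and linearly dependent tuples follows the strategy of Ref. [10].

The expectation equals $M^{-2}$ times a sum of probabilities over tuples $(\omega_1,\omega_2,\nu_1,\dots,\nu_k)$ of distinct labels. Fix a small $\vartheta>0$. Call a tuple *typical* if the Gram matrices of its $x$-vectors and of its $y$-vectors, divided by $vn$, are entrywise within $\vartheta$ of the identity. By Hoeffding's inequality on the full cube, the number of atypical tuples is at most
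$$C\,2^{\kappa n(k+2)}e^{-c\vartheta^2n}.\tag{S8}$$

**Typical tuples.** Evaluate the joint Gaussian density of the $k+2$ levels at $\zeta_1,\zeta_2$ and at points within $C\delta$ of $\zeta_{t(i)}$. Interpolate linearly in the covariance and in these displacements. This shows that the density differs from
$$\varphi(\zeta_1-Z^0_{\omega_1})\,\varphi(\zeta_2-Z^0_{\omega_2})\prod_i\varphi(\zeta_{t(i)}-Z^0_{\nu_i})\tag{S9}$$
by at most $C(\vartheta+\delta/\sigma)$ times the same product with $\tilde\varphi$ in place of $\varphi$. The $i$th displacement ranges over an area $|B_i|/\rho(\zeta_{t(i)})$.

Summing (S9) over *all* tuples and integrating gives
$$\prod_i|B_i|\;M^{-2}\iint_{\mathcal S^2,\ |\zeta_1-\zeta_2|>\sqrt\delta}\rho(\zeta_1)\rho(\zeta_2)=\Theta^2\prod_i|B_i|+O(\delta/\sigma^2).$$
The error terms sum to at most $C(\vartheta+\delta/\sigma)R^k$, by the definition of $\mathcal S$. Each atypical tuple included in this sum contributes at most $M^{-2}(C\delta^2/\sigma^2)^k$. By (S8), their total is $e^{-c\vartheta^2n+o(n)}$.

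**Atypical tuples.** Let $r_x$ be the rank of the $k$ integer vectors $x(\nu_i)-x(\omega_{t(i)})$, and define $r_y$ in the same way. Linearly independent integer vectors have Gram determinant at least 1. So the probability that the tuple is counted is at most
$$(C\delta/\tau)^{r_x+r_y}=2^{-\kappa n(r_x+r_y)/2}e^{o(n)}.\tag{S10}$$
If $r_x=r_y=k$, then (S8) and (S10) give a total contribution $e^{-c\vartheta^2n+o(n)}$.

**Dependent tuples.** Suppose $r_x+r_y<2k$. Let $\Delta:\mathbb R^{k+2}\to\mathbb R^k$ take the $k$ differences above. At each site $j$, the tuple gives a column of bits: $\mathbf a\in\{0,1\}^{k+2}$ if $\kappa=1$, and $(\mathbf a,\mathbf b)$ if $\kappa=2$.

Let $V_x,V_y\subset\mathbb R^k$ be the spans of the differenced $x$- and $y$-columns. The number of possible spans is bounded in terms of $k$. Every column lies in the subspace
$$E=\{\mathbf a:\Delta\mathbf a\in V_x\}\quad(\kappa=1),$$
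$$E=\{(\mathbf a,\mathbf b):\Delta(\mathbf a+\mathbf b)\in V_x,\ \Delta(\mathbf a-\mathbf b)\in V_y\}\quad(\kappa=2).$$
This subspace is proper and has dimension $p=\kappa[2+(r_x+r_y)/2]$.

Some $p$ coordinates parametrize $E$, so $E$ contains at most $2^p$ binary vectors [15]. I claim that it contains fewer. If equality held, every remaining coordinate would be a linear form mapping $\{0,1\}^p$ into $\{0,1\}$. Such a form is zero or a single coordinate.

For $\kappa=1$, $E$ contains $\mathbf 1$, so the form is not zero. Two labels of the tuple would then coincide. For $\kappa=2$, $E$ contains $(\mathbf 1,\mathbf 0)$ and $(\mathbf 0,\mathbf 1)$. So the form is not zero, and it cannot equate an $\mathbf a$-coordinate with a $\mathbf b$-coordinate. Hence two $\mathbf a$-coordinates, or two $\mathbf b$-coordinates, agree on $E$. Since $E$ is invariant under $\mathbf a\leftrightarrow\mathbf b$, both agree, and again two labels coincide. In either case this contradicts distinctness.

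There are thus at most $C(2^p-1)^n$ tuples with the given ranks. By (S10), they contribute at most $(1-2^{-p})^ne^{o(n)}\to0$.

Letting $n\to\infty$ and then $\vartheta\to0$ proves the lemma. ∎

## SIV. Proof of Theorem 3

Put $q=\lfloor n/2\rfloor$, $N=N_q$ and $N+m=\binom{n+n_a}q$. Then $N/(N+m)\to t_0=2^{-n_a}$. By (S1), the eigenvalues form a determinantal process with kernel
$$\mathcal K(\lambda,\lambda')=\frac m\pi\big[(1-|\lambda|^2)(1-|\lambda'|^2)\big]^{\frac{m-1}2}\sum_{j<N}\binom{m+j}j(\lambda\bar\lambda')^j .$$
Let $\mathcal K_\infty$ be the kernel with the complete sum, which equals $(1-\lambda\bar\lambda')^{-m-1}$.

On the diagonal, $\mathcal K/\mathcal K_\infty$ is the probability that a negative binomial variable of mean $(m+1)|\lambda|^2/(1-|\lambda|^2)$ is less than $N$. By Chebyshev's inequality, it tends to 1 uniformly on compact subsets of $\{|\lambda|^2<t_0\}$. Cauchy–Schwarz on the omitted terms then gives $\mathcal K=\mathcal K_\infty+o(m)$ on those sets. The density $m/[\pi(1-|\lambda|^2)^2]$ has mass $N(1+o(1))$ on this disk. So its compact subsets carry an expected fraction of the eigenvalues arbitrarily close to 1.

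Near a point $\lambda_0$ of the disk, write $\lambda=\lambda_0+\xi(1-|\lambda_0|^2)/\sqrt m$. Up to phases that cancel in determinants, the rescaled kernel tends to
$$\pi^{-1}e^{\xi\bar\xi'-|\xi|^2/2-|\xi'|^2/2}.$$
Between neighborhoods of two distinct points it tends to zero. Hadamard's inequality bounds the rescaled $k$-point functions by $C^k$.

The configurations seen from two uniformly chosen eigenvalues therefore converge, by the method of moments, to independent copies of the reduced Palm measure of the Ginibre process. Hence the first two moments of $P_n(f)$ converge to $P_{\rm Gin}(f)$ and its square. ∎

Under this Palm measure, the squared distances to the origin are distributed as independent ${\rm Gamma}(k)$ variables, $k\ge2$ [13]. For $rR\le1$,
$$P_{\rm Gin}(|z|<r)\le C(rR)^4+C(1+R^4)e^{-R^2}.$$
Taking $R^2=4\log(1/r)$ gives the bound quoted in the main text.

## SV. Noise and the finite-size test

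### 1. Proof of Proposition 4

Follow an operator $|\Psi\rangle\langle\emptyset|$ on the system and ancillas through the circuit. Let $\hat n_j$ be the occupation of site $j$.

- A number-conserving nearest-neighbor matchgate equals $\Gamma(u)$ up to a phase [16], and $\Gamma(u)$ fixes the vacuum. It multiplies $|\Psi\rangle$ by $\Gamma(u)$.
- Amplitude damping of strength $\gamma$ multiplies $|\Psi\rangle$ by $(1-\gamma)^{\hat n_j/2}$, since the jump term annihilates the bra.
- Dephasing of strength $p$ multiplies $|\Psi\rangle$ by $1-p+p(-1)^{\hat n_j}=(1-2p)^{\hat n_j}$.

Each factor is $\Gamma$ of a contraction, and $\Gamma$ is multiplicative. The product is therefore $\Gamma(B)$ for a contraction $B$. Because the bra is the vacuum, tracing out the ancillas projects the ket onto empty ancillas. The entries of $\Gamma(B)$ are minors of $B$, so what remains is $\Gamma(A)$, with $A$ the system block of $B$. ∎

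### 2. Proof of Corollary 5

The identity $w=0$ follows from $K_2=\wedge^2K_1$.

For a Haar circuit, $K_2|12\rangle$ is the projection of a uniform unit vector onto a fraction $1-o(1)$ of its coordinates. Likewise, $K_1|1\rangle$ and $K_1|2\rangle$ are within $o(1)$ of an orthonormal pair in probability. Both vectors in the definition of $w$ thus have norm tending to 1. They are independent, so their overlap has mean square $O(n^{-2})$. Hence $w\to\sqrt2$.

To measure $w$, prepare qubits $j=1,2$ in $(|0\rangle+e^{i\phi_j}|1\rangle)/\sqrt2$ with independent uniform phases, and leave the others empty. The input state $\rho$ satisfies
$$\mathbb E\big[4e^{-i(\phi_1+\phi_2)}\rho\big]=|12\rangle\langle\emptyset| .$$
With $\sigma^-=|0\rangle\langle1|$, Eq. (2) gives
$${\rm Tr}\big[\sigma_j^-\sigma_k^-\Lambda(|12\rangle\langle\emptyset|)\big]=\langle jk|K_2|12\rangle .$$

Measure each output qubit in the $X$ or $Y$ basis at random. Record the outcome $\pm1$ for $X$ and $\pm i$ for $Y$. This is an unbiased estimator of $\sigma^-$, and products over distinct qubits estimate the corresponding products of $\sigma^-$. Each shot thus gives a bounded unbiased estimator of every entry of $K_2|12\rangle$. Preparing a single qubit in superposition does the same for $K_1|1\rangle$ and $K_1|2\rangle$.

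After $N_s$ shots of each type, the total mean-square error of the three vectors is $O(n^2/N_s)$. The vectors have norm at most 1, and $w$ is Lipschitz in them on bounded sets. Markov's inequality completes the proof. ∎
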